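\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof}:\ }{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\def\eq#1{{\rm(\ref{#1})}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\SU{{\rm SU}}
\def\SO{{\rm SO}}
\def\Spin{{\rm Spin}}
\def\II{{\rm II}}
\def\w{\wedge}
\def\ov{\overline}
\def\pd{\partial}
\def\hd{\hat d}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\an#1{\langle #1\rangle}
\begin{document}
\title{Ruled Calibrated 4-folds in $\R^7$ and $\R^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

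This paper classifies the \emph{Cayley} 4-folds in $\R^8$ that are swept out by straight lines, and with them the \emph{special Lagrangian} (SL) 4-folds in $\C^4$ and the \emph{coassociative} 4-folds in $\R^7$ with the same property. Such a \emph{ruled} 4-fold is locally parametrized by
$$\psi(x)+r\phi(x),$$
where $x$ ranges over a 3-manifold. A \emph{2-ruled} 4-fold, which is locally parametrized by $\psi(x)+r_1\phi_1(x)+r_2\phi_2(x)$ with $x$ in a surface, is a special case.

Ruled SL 3-folds were described by Bryant \cite{Bryant} and Joyce \cite{JoyceRuled}. In dimension four, Lotay \cite[Theorem 4.6]{Lotay} characterized the non-planar 2-ruled Cayley 4-folds by a first-order system for $\phi_1,\phi_2,\psi$. Fox \cite{Fox1,Fox2} interpreted the 2-ruled coassociative and Cayley cones as pseudoholomorphic curves, and related the latter to minimal surfaces in $\mathcal S^6$. All of this work concerns rulings of codimension two, so that the equations live on a surface. For rulings of 4-folds by lines we know only of results on particular families, such as the twisted conormal bundles classified by Ivey and Karigiannis \cite{IK}.

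Our main result, Theorem \ref{main}, replaces the 2-planes in Lotay's theorem by line segments. It says that if the segments contained in a connected Cayley 4-fold $M$ fill a set of Hausdorff dimension greater than 3, then $M$ is
\begin{itemize}
\item a cylinder, or
\item a cone, or
\item 2-ruled and given by Lotay's equations, or
\item congruent to part of one of the SL 4-folds that Joyce \cite{JoyceQuad} constructed by evolving quadrics.
\end{itemize}
No nondegeneracy or completeness is assumed. The last family is finite-dimensional, and it has no coassociative members. The outcome resembles Rogora's classification of projective varieties with many lines \cite{Rogora}, in which families of linear spaces and of quadrics also appear, though we do not use that result.

In \S\ref{calib} we collect the facts that we need about Cayley geometry. In \S\ref{ruled} we study the tangent planes along a line, and deal with degenerate rulings and 2-rulings. The core of the proof is \S\ref{pde}, where we use moving frames, in the manner of \cite{Bryant,Fox2}, to analyse the overdetermined system satisfied by the remaining rulings. The examples in \S\ref{exs} show that the fourth family cannot be omitted and that the dimension bound is sharp.

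\section{Calibrated 4-folds in $\R^7$ and $\R^8$}
\label{calib}

Submanifolds are smooth and immersed. We identify $\R^8$ with $\C^4=\C\oplus\C^3$, which has K\"ahler form $\omega_K$ and holomorphic volume form $\Omega$.

\begin{dfn}
A 4-fold in $\R^8$ is \emph{Cayley} if, with a suitable orientation, it is calibrated by $\Phi=\frac12\omega_K\w\omega_K+\Re\Omega$. The \emph{triple cross product} is defined by $\an{x\times y\times z,w}=\Phi(x,y,z,w)$.
\end{dfn}

The SL 4-folds are the Cayley 4-folds on which $\omega_K$ vanishes. The coassociative 4-folds are the Cayley 4-folds that lie in $\R^7\subseteq\R^8$; equivalently, they are the 4-folds in $\R^7$ on which the ${\rm G}_2$ 3-form $\varphi$ vanishes. The stabilizer of $\Phi$ is $\Spin(7)\supseteq\SU(4)$. We use the following results of Harvey and Lawson \cite[Chapter IV]{HL}.

\begin{thm}\label{HL}
{\rm(a)} We have $|x\times y\times z|=|x\w y\w z|$, and a 4-plane is Cayley if and only if it is closed under the triple cross product.

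{\rm(b)} $\Spin(7)$ acts transitively on orthonormal pairs.

{\rm(c)} Cayley 4-folds are real analytic, and a real analytic 3-fold in $\R^8$ lies in a locally unique Cayley 4-fold.
\end{thm}

Let $\phi,v$ be orthonormal and span $L$. By (b) we may take them to be $(1,0)$ and $(i,0)$. Then $y\mapsto\phi\times v\times y$ is multiplication by $i$ on $L^\perp=\C^3$. Hence \emph{the Cayley planes containing $L$ are the sums of $L$ with the complex lines in $L^\perp$}.

On $\C^3$ write $x\cdot y$ and $[x,y]$ for the complex bilinear scalar and vector products, so that $\an{x,y}=\Re(x\cdot\bar y)$. The Lie algebra $\mathfrak{spin}(7)$ is the $(-1)$-eigenspace of $*(\Phi\w\cdot)$ on 2-forms. It consists of the maps
\begin{equation}\label{spin7}
(z,y)\longmapsto\big(i\theta z-\bar\alpha\cdot y-\beta\cdot\bar y,\ \ \alpha z+\beta\bar z+Ay+\ov{[y,\beta]}\,\big),
\end{equation}
where $\theta\in\R$, $\alpha,\beta\in\C^3$, $A\in\mathfrak u(3)$ and $\tr A=-i\theta$. Its orthogonal complement in $\mathfrak{so}(8)$ is spanned by multiplication by $i$ and the maps
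\begin{equation}\label{seven}
(z,y)\longmapsto\big(-\beta\cdot\bar y,\ \beta\bar z-\ov{[y,\beta]}\,\big).
\end{equation}
On this complement $\Spin(7)$ acts as $\SO(7)$.

Let $\Pi$ be a Cayley plane. Linearizing Theorem \ref{HL}(a), we see that a tangent vector $S:\Pi\to\Pi^\perp$ to the space of Cayley planes satisfies
\begin{equation}\label{lin}
S(x\times y\times z)=(Sx\times y\times z+x\times Sy\times z+x\times y\times Sz)^\perp.
\end{equation}
This applies to $S=\II(w,\cdot)$, where $\II$ is the second fundamental form of a Cayley 4-fold. The next lemma is immediate from \eq{lin}.

\begin{lem}\label{linlem}
Let $S$ satisfy \eq{lin}. If $S$ vanishes on a 3-plane, then $S=0$. If $S$ vanishes on a 2-plane $L$, then it is complex linear on the complex line $\Pi\cap L^\perp$.
\end{lem}

\section{Ruled 4-folds in $\R^8$}
\label{ruled}

From now on $M$ is a connected Cayley 4-fold.

\begin{dfn}
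A \emph{ruling} of an open subset of $M$ is a parametrization $\psi+r\phi$ of it, where $\psi,\phi$ are maps from a 3-manifold $X$ to $\R^8$, $|\phi|=1$ and $r$ is small. A \emph{2-ruling} is a parametrization $\psi+r_1\phi_1+r_2\phi_2$, where $\psi,\phi_1,\phi_2$ are defined on a surface $\Sigma$, the vectors $\phi_1,\phi_2$ are orthonormal and $r_1,r_2$ are small.

We call $M$ a \emph{cylinder} if some nonzero constant vector is everywhere tangent to it. We call it a \emph{cone} if, for some $x_0\in\R^8$, the vector $x-x_0$ is tangent to $M$ at every $x\in M$.
\end{dfn}

Cayley cylinders and cones correspond locally to arbitrary associative 3-folds in $\R^7$ and $\mathcal S^7$ respectively. Lotay's equations for a 2-ruling, in coordinates $(s,t)$ on $\Sigma$, are
\begin{equation}\label{CR}
\Big(\frac{\pd f}{\pd t}\Big)^{\!\perp}=\phi_1\times\phi_2\times\frac{\pd f}{\pd s}\qquad\text{for }f=\phi_1,\phi_2,\psi,
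\end{equation}
where $\perp$ denotes the component orthogonal to $\phi_1$ and $\phi_2$. They imply that each tangent plane is the span of $\phi_1$, $\phi_2$ and a complex line, and so is Cayley.

\subsection{Tangent Planes along a Line}

For $k=1,2$, let $B_k$ be the set of points of $M$ through which there passes an open piece of an affine $k$-plane lying in $M$.

\begin{lem}\label{strata}
The set $B_k$ is closed. It is a countable union of real analytic submanifolds, along each of which such $k$-planes can be chosen real analytically. If $B_1$ has Hausdorff dimension greater than 3, then an open subset of $M$ has a real analytic ruling.
\end{lem}

\begin{proof}
Let $Z$ be the set of pairs $(x,L)$ in the Grassmann bundle of $TM$ such that $x+L$ lies in $M$ near $x$. Locally $M$ is the zero set of a real analytic map $h$, and $Z$ is defined by the vanishing of the Taylor coefficients of $h|_{x+L}$ at $x$. These extend holomorphically to a common neighbourhood, so $Z$ is a closed real analytic set. The projection $Z\to M$ is proper, so $B_k$ is closed.

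By stratification \cite{BM}, $Z$ is a countable union of real analytic submanifolds on which the projection has constant rank. The constant rank theorem gives the second claim. If $B_1$ has dimension greater than 3, one of the resulting submanifolds of $M$ is open, and we take $X$ to be a real analytic hypersurface in it transverse to the lines.
\end{proof}

\begin{lem}\label{pencil}
Let $\psi+r\phi$ be a ruling and let $x\in X$. There is a 2-plane $L$, spanned by $\phi$ and a unit vector $v\perp\phi$, that is tangent to $M$ all along the line through $\psi(x)$. Moreover, one of the following holds at $x$.

{\rm(a)} The tangent plane of $M$ is constant along the line.

{\rm(b)} The components of $d\phi$ and $d\psi$ in $L^\perp=\C^3$ are $a\omega$ and $b\omega$, where $a,b\in\C^3$ are independent over $\C$ and $\omega:T_xX\to\C$ is surjective.
\end{lem}

\begin{proof}
Let $P_0,P_1:T_xX\to\phi^\perp$ be the projections of $d\psi,d\phi$. Apply $\lambda_0P_0+\lambda_1P_1$ to a basis of $T_xX$ and form the triple cross product. The result is a homogeneous cubic in $(\lambda_0,\lambda_1)$. It is parallel to $\phi$ when $\lambda_0=1$ and $\lambda_1$ is small, and hence always. A real binary cubic has a nontrivial real zero, so by Theorem \ref{HL}(a) some nontrivial combination $\lambda_0P_0+\lambda_1P_1$ kills a vector $\pd_0\neq0$. As $P_0$ is injective, $P_0\pd_0$ and $P_1\pd_0$ are multiples of one unit vector $v$. This gives $L$.

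The $L^\perp$ component of $d\psi$ has image a complex line, so it can be written as $b\omega$. The $L^\perp$ component of $d\phi$ kills $\pd_0$, so it is $a\omega+\tilde a\bar\omega$ for some $a,\tilde a$. The image of $(b+ra)\omega+r\tilde a\bar\omega$ is a complex line for all small $r$, whence $[b,\tilde a]=[a,\tilde a]=0$. Either $a,\tilde a\in\C b$, which is case (a), or $a\notin\C b$ and $\tilde a=0$, which is case (b).
\end{proof}

Case (a) is handled with the splitting tensor of the relative nullity, a standard tool of submanifold theory \cite{DT}. If $\phi$ is a vector field in $\ker\II$ and $Cy=\nabla_y\phi$, then the Codazzi equation gives
\begin{equation}\label{codazzi}
\II(Cy,z)=\II(y,Cz).
\end{equation}

\begin{prop}\label{nullity}
Suppose that a ruling is in case {\rm(a)} at every point. Then $M$ is a cylinder or a cone, or an open subset of $M$ is 2-ruled.
\end{prop}

\begin{proof}
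Regard $\phi$ as a vector field on an open subset of $M$. It lies in $\ker\II$, and we may suppose that $\ker\II$ has constant dimension. If this dimension is at least 3, then $\II=0$ by Lemma \ref{linlem} and $M$ is planar. If it is 2, then the leaves of $\ker\II$ are pieces of affine 2-planes and give a 2-ruling. So suppose that $\ker\II=\R\phi$.

Assume that at some point $C$ is not scalar on the 3-dimensional space $\phi^\perp\cap TM$. Then some real polynomial $C_1$ in $C$ has rank one on this space. (Use the projection for a simple real eigenvalue if there is one, and otherwise the last nonzero power of the nilpotent part.) Equation \eq{codazzi} holds for $C_1$, so $\II(C_1y,\cdot)$ vanishes on the 3-plane spanned by $\phi$ and $\ker C_1$. By Lemma \ref{linlem} the image of $C_1$ lies in $\ker\II$, a contradiction.

Thus $d\phi=\lambda(dx-\xi\phi)$ for a function $\lambda$, where $\xi=\an{dx,\phi}$. Differentiating gives $(d\lambda+\lambda^2\xi)\w(dx-\xi\phi)=0$, so $d\lambda=-\lambda^2\xi$. Hence on some open set either $\phi$ or $x-\phi/\lambda$ is constant. By real analyticity, $M$ is a cylinder or a cone.
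\end{proof}

\subsection{2-Rulings}

The first result here is Lotay's theorem, for smooth rather than real analytic 2-rulings. The second uses his evolution argument \cite[Theorem 4.3]{Lotay} to extend 2-rulings across $M$.

\begin{prop}\label{tworuled}
If $M$ is not planar, then every 2-ruling of an open subset of $M$ satisfies \eq{CR} in suitable local coordinates.
\end{prop}

\begin{proof}
Give $\Sigma$ the complex structure for which $d\psi^\perp$ is complex linear, say $d\psi^\perp=b\omega$. Write $r_1d\phi_1^\perp+r_2d\phi_2^\perp=a(r)\omega+\tilde a(r)\bar\omega$. We must show that $\tilde a=0$. As in Lemma \ref{pencil}, $[b,\tilde a(r)]=[a(r),\tilde a(r)]=0$ for all $r$.

Suppose that $\tilde a\ne0$ on an open set. There all the $a(r)$ and $\tilde a(r)$ lie in $\C b$, so $\phi_1,\phi_2\in\ker\II$. Choose a point $\psi_r=\psi+r_1\phi_1+r_2\phi_2$ over this set at which $\II\ne0$. By Lemma \ref{linlem}, $\II$ is a nonzero complex bilinear form on the complex line in $TM$ orthogonal to $\phi_1,\phi_2$. Then \eq{codazzi} shows that $d\phi_j^\perp\circ(d\psi_r^\perp)^{-1}$ is complex linear. So $d\phi_1^\perp$, $d\phi_2^\perp$ and $d\psi^\perp$ are complex linear for a common complex structure, which contradicts $\tilde a\neq0$.
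\end{proof}

\begin{prop}\label{spread}
Suppose that an open subset of $M$ is 2-ruled. Then $B_2=M$, and away from a closed set of Hausdorff dimension at most 2, $M$ locally has a 2-ruling that satisfies \eq{CR}.
\end{prop}

\begin{proof}
Let $M'\subseteq B_2$ be the open set of points near which there is such a 2-ruling. Let $x$ lie on one of the submanifolds in Lemma \ref{strata} for $k=2$ that has dimension at least 3. Choose a real analytic curve $\psi(s)$ in it through $x$, not tangent to the chosen 2-plane at $x$, and real analytic orthonormal bases $\phi_1(s),\phi_2(s)$ for the 2-planes along it.

Solve $\pd f/\pd t=\phi_1\times\phi_2\times\pd f/\pd s$ for $f=\phi_1,\phi_2,\psi$ by the Cauchy--Kowalevsky Theorem. The right-hand sides are orthogonal to $\phi_1$ and $\phi_2$, so these vectors remain orthonormal. We obtain a 2-ruled Cayley 4-fold that shares the 3-fold $t=0$ with $M$. By Theorem \ref{HL}(c), $x\in M'$.

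Hence $M'$ is nonempty, and the closed set $B_2\setminus M'$ has dimension at most 2. Its complement in $M$ is therefore connected and dense. As $M'$ is open and closed in this complement, it is the whole complement.
\end{proof}

\subsection{Evolving Quadrics}

The following construction is due to Joyce \cite[\S5 and \S7]{JoyceQuad}.

\begin{dfn}\label{quadrics}
Let $Q$ be one of the polynomials
$$x_1^2+x_2^2+x_3^2-x_4^2-1,\qquad x_1^2+x_2^2-x_3^2-x_4^2-1,\qquad x_1^2+x_2^2-x_3^2+2x_4.$$
Let $\Psi(t,x)=\big(w_j(t)x_j+c_j(t)\big)_{j=1}^4\in\C^4$, where $w_j,c_j$ solve the ordinary differential equations obtained by comparing coefficients in
\begin{equation}\label{ode}
\frac{\pd\Psi_j}{\pd t}=\frac12\frac{\pd Q}{\pd x_j}\prod_{k\ne j}\bar w_k.
\end{equation}
We require that $W=w_1w_2w_3w_4$ is not real at $t=0$. The image under $\Psi$ of $\R\times\{Q=0\}$ is a \emph{Joyce 4-fold}.
\end{dfn}

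Let $s_j$ be the coefficient of $x_j^2$ in $Q$. By \eq{ode}, $\Im W$ is constant and $\frac{d}{dt}|w_j|^2=2s_j\Re W$. Both signs occur among the $s_j$, so the $|w_j|$ are bounded above. Since $|W|\geq|\Im W|>0$, they are also bounded away from zero. The solution therefore exists for all $t$.

For $y$ tangent to $\{Q=0\}$ we have $\sum_j\ov{\pd_t\Psi_j}\,w_jy_j=\frac12W\,dQ(y)=0$. So $\Psi$ is a Lagrangian immersion, and $\pd_t\Psi$ is orthogonal to the quadrics. The vector $(\pd_t\Psi_j/w_j)_j$ is $\bar W$ times a real vector, so $\Psi^*\Omega$ is real. Finally, $|dQ|$ is bounded away from zero on $\{Q=0\}$. Hence Joyce 4-folds are \emph{complete} SL 4-folds. They contain a line through every point, because the three quadrics do.

\begin{prop}\label{recognize}
Let $\Pi\subseteq\C^4$ be an affine Lagrangian plane that is not Cayley. Suppose that $M$ contains an open piece $P$ of a quadric hypersurface in $\Pi$, with nondegenerate and indefinite second fundamental form. Then an element of\/ $\SU(4)\ltimes\C^4$ moves $M$ into a Joyce 4-fold.
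\end{prop}

\begin{proof}
The projective closure of the quadric is smooth and has signature $(3,2)$, so the quadric is affinely equivalent to one of the three above. Move $\Pi$ to $e^{i\vartheta}\R^4$ by $\SU(4)\ltimes\C^4$, and use $\SO(4)$ and translations to bring the quadric to principal axes. It then equals $\Psi(\{0\}\times\{Q=0\})$ for some initial data, and $\Im W\neq0$ because $\Pi$ is not Cayley. By Theorem \ref{HL}(c), $M$ shares an open set with the resulting Joyce 4-fold.

This identification is a local isometry, and it can be continued along any path in $M$. Indeed, by completeness it has a limit at the end of any interval on which it has been continued. The two real analytic sheets through the limit point share open sets arbitrarily near that point, so they agree near it.
\end{proof}

\section{The Partial Differential Equations}
\label{pde}

In \S\ref{streq}--\S\ref{SLcase} we consider a real analytic ruling that is in case (b) of Lemma \ref{pencil} at every point of a connected $X$, which we shrink freely.

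\subsection{The Structure Equations}
\label{streq}

The plane $L$ is the intersection of the tangent planes along the line, so it varies real analytically. Choose $g:X\to\Spin(7)$ with $\phi=g(1,0)$ and $v=g(i,0)$, and write $g^{-1}dg$ in the form \eq{spin7}, where $\theta,\alpha,\beta,A$ are now 1-forms. Identify $y\in\C^3$ with $g(0,y)$, and put $D=d+A$. Then
\begin{equation}\label{frame}
d\phi=\theta v+a\omega,\quad d\psi=\xi\phi+\zeta v+b\omega,\quad dv=-\theta\phi+\gamma,\quad 2\beta=a\omega+i\gamma,
\end{equation}
where $\xi,\zeta$ are real 1-forms and $\gamma$ is a $\C^3$-valued 1-form.

Write $\omega=\omega_1+i\omega_2$ and $\omega_{12}=\omega_1\w\omega_2$. Products of vector-valued forms include the wedge product. \emph{The sign $\equiv$ means congruence modulo $\omega$}, unless we say otherwise. Thus $\omega_1\equiv-i\omega_2$, $\bar\omega\equiv-2i\omega_2$ and $\omega_{12}\equiv0$.

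Choose a real vector field $\pd_0\ne0$ and a complex vector field $\pd_-$, both killed by $\omega$, with $\omega_2(\pd_-)=1$. We denote the values of a 1-form on them by subscripts $0$ and $-$. A congruence can be tested by evaluating it on these two fields. Since $\psi+r\phi$ is an immersion at $r=0$, we have $\zeta_0\neq0$. Put
$$\sigma=\theta b-\zeta a,\qquad n=\ov{[b,a]},\qquad p=\Im(a\cdot\bar b),\qquad\mu=\zeta_0\theta_--\zeta_-\theta_0.$$
Note that $\sigma_0\ne0$ and that $\mu=(\zeta\w\theta)(\pd_0,\pd_-)$.

Let $R$ and $U$ be the real and complex spans of $a,b$, so that $\C^3=U\oplus\C n$ orthogonally. We call the elements of $R$ \emph{real}. For $y\in U$ write $y=y^aa+y^bb=y'+iy''$, with $y',y''$ real. Define
$$\eta_y=y^a\theta+y^b\zeta,\qquad Ty=\ov{[y,n]}=(a\cdot\bar y)b-(b\cdot\bar y)a.$$
For a $U$-valued form $y$ we set $\eta_y=y^a\w\theta+y^b\w\zeta$. The map $T$ is antilinear. Let $H$ be the trace-free complex linear map of $U$ given on $R$ by $Hy=\an{a,y}b-\an{b,y}a$.

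The following identities come from expanding in the basis $a,b$, and we use them without comment. For real $y$,
$$Ty=Hy+ipy,\qquad\eta_{Hy}=-\an{\sigma,y},\qquad\an{\sigma\w y\omega}=\an{\sigma,y}\w\omega_1-p\,\eta_y\w\omega_2.$$
For $x,y\in U$ and complex linear $S:U\to U$,
\begin{gather*}
\eta_y\w\sigma=y\,\zeta\w\theta,\qquad\eta_{Ty}=-\sigma\cdot\bar y,\qquad\eta_{S\sigma}=-(\tr S)\,\zeta\w\theta,\\
\an{\sigma\w y\omega}\equiv i\eta_{Ty}\w\omega_2,\qquad\an{x\omega\w y\omega}=2\Im(x\cdot\bar y)\,\omega_{12}.
\end{gather*}
Finally,
$$\eta_{\sigma_0}=-\Im(\bar\mu\omega),\qquad b\an{\sigma\w a\omega}-a\an{\sigma\w b\omega}=H\sigma\w\omega_1-p\,\sigma\w\omega_2.$$

Differentiating \eq{frame} and using \eq{spin7}, we obtain
\begin{gather}
d\theta=\an{\gamma\w a\omega},\quad d\zeta=\xi\w\theta+\an{\gamma\w b\omega},\quad d\xi=\theta\w\zeta+2p\,\omega_{12},\label{S1}\\
Dy\w\omega+y\,d\omega+\tfrac i2\ov{[\gamma,y]}\w\bar\omega=y^b\xi\w a\omega+\eta_y\w\gamma\qquad(y=a,b),\label{S2}\\
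D\gamma-\ov{[\beta,\gamma]}=-\theta\w a\omega.\label{S3}
\end{gather}

The rigidity in what follows comes from the positivity of $|\mu|^2+|\sigma_0|^2$. We record one form of this now.

\begin{lem}\label{pos}
Let $y$ be real and let $w$ be a complex function. If $\eta_y+\Im(w\omega)=0$ and $w\,\zeta\w\theta\equiv\eta_{Ty}\w\omega_2$, then $y=0$ and $w=0$.
\end{lem}

\begin{proof}
The first equation gives $\eta_y(\pd_0)=0$. So $y=c\sigma_0$ for a real function $c$, and then $w=c\bar\mu$. The second equation becomes $c|\mu|^2=-c|\sigma_0|^2$.
\end{proof}

\begin{prop}\label{kappa}
There is a complex function $\kappa$ such that $\gamma\equiv\kappa\sigma+\bar\kappa n\omega_2$ and $d\omega\equiv\kappa\,\zeta\w\theta$. If $\kappa$ vanishes identically, then an open subset of $M$ is 2-ruled.
\end{prop}

\begin{proof}
Let $m=d\omega(\pd_0,\pd_-)$. By \eq{S2}, for all real $y$,
$$my+\ov{[\gamma_0,y]}=\eta_y(\pd_0)\gamma_--\eta_y(\pd_-)\gamma_0.$$
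Taking $y=\sigma_0$ gives $m\sigma_0+\ov{[\gamma_0,\sigma_0]}=\mu\gamma_0$. The middle term is Hermitian orthogonal to the other two, so it vanishes. Hence $\gamma_0=\kappa\sigma_0$ and $m=\kappa\mu$ for some $\kappa$. Now take $y=b$. Since $\mu b+\zeta_-\sigma_0=\zeta_0\sigma_-$, we get $\gamma_-=\kappa\sigma_-+\bar\kappa n$.

If $\kappa=0$ identically, then the affine plane $\psi+L$ is constant along $\pd_0$. Restricting $\psi,\phi,v$ to a surface transverse to $\pd_0$ gives a 2-ruling.
\end{proof}

We assume from now on that $\kappa$ is nowhere zero. Replacing $(\omega,a,b)$ by $(\omega/\kappa,\kappa a,\kappa b)$ makes $\kappa=1$. Thus
\begin{equation}\label{normal}
\gamma=\sigma+n\omega_2+e\omega,\qquad d\omega=\zeta\w\theta+\Lambda\w\omega
\end{equation}
for some function $e=Fa+Eb+Kn$ and some 1-form $\Lambda$, defined modulo $\omega$. Put $\eta=F\theta+E\zeta$. Substituting \eq{normal} in \eq{S2} gives
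\begin{equation}\label{Dy}
Dy\equiv-\Lambda y+y^b\xi a+\eta_y\big(e-\tfrac i2n\big)+\tfrac i2\omega_2Ty\qquad(y=a,b).
\end{equation}

\begin{prop}\label{Kzero}
We have $K=0$, and we may take $\Lambda=3\eta+2p\,\omega_2$.
\end{prop}

\begin{proof}
We compute \eq{S3} modulo $\omega$. Let
$$\lambda=\ov{[\sigma,e-\tfrac i2n]}=\bar\eta n+(\bar K+\tfrac i2)T\sigma.$$
Since $\tr A=-i\theta$, we have $Dn=\ov{[Db,a]}+\ov{[b,Da]}-i\theta n$. By \eq{Dy}, this equals $\lambda-(2\bar\Lambda+i\theta)n$ modulo $\omega$ and $\bar\omega$. Also $d\omega_2\equiv\bar\Lambda\w\omega_2$. Using \eq{S1} and \eq{Dy} we find
\begin{align*}
D\sigma&\equiv(2p\,\omega_2-\Lambda)\w\sigma+(2e-in)\,\zeta\w\theta-\tfrac{3i}2T\sigma\w\omega_2,\\
D(n\omega_2+e\omega)&\equiv\big(\lambda-(\bar\Lambda+i\theta)n\big)\w\omega_2+e\,\zeta\w\theta,\\
-\ov{[\beta,\gamma]}&\equiv(2\lambda+i\theta n)\w\omega_2+in\,\zeta\w\theta.
\end{align*}
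For the last line we used that $\gamma=\sigma+(e-\frac i2n)\omega$ modulo $\bar\omega$. The sum of the three lines is $\equiv0$. With $\Theta=3\eta+2p\,\omega_2-\Lambda$, its components in $U$ and $\C n$ give
$$\Theta\w\sigma+3\bar K\,T\sigma\w\omega_2\equiv0,\qquad3K\zeta\w\theta+\bar\Theta\w\omega_2\equiv0.$$
Evaluate both on $(\pd_0,\pd_-)$, and apply the functional $y\mapsto\eta_y(\pd_0)$ to the first. This yields $\Theta_0\mu=3\bar K|\sigma_0|^2$ and $\Theta_0=-3\bar K\bar\mu$. Hence $K=0$ and $\Theta_0=0$. The first congruence then gives $\Theta_-=0$.
\end{proof}

So $e\in U$ and $\eta=\eta_e$. We write $\rho=\sigma+e\omega$ for the $U$ component of $\gamma$.

\subsection{Two Cases}
\label{twocases}

We show next that $M$ must be SL or coassociative. Change $g$ by an $\SU(3)$-valued map so that $n=(0,0,q)$ with $q>0$. Then $U=\C^2$, $\det(b,a)=q$ and $Ty=q(\bar y_2,-\bar y_1)$. The map $J=iT/q$ is an orthogonal complex structure on $U$. It anticommutes with $i$, and $y\cdot\ov{Jz}=-i\det(y,z)$. In particular $\an{y,Jz}=\Im\det(y,z)$.

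Let $\nabla$ be the orthogonal projection of $d$ to $U\subseteq\R^8$, and let $D^U$ and $A^U$ be the $U$ blocks of $D$ and $A$. Since $\beta_3=\frac i2q\omega_2$, equation \eq{spin7} gives $\nabla=D^U-\frac i2\omega_2T$. Hence $\nabla(iy)=i\nabla y-\omega_2Ty$.

For a $U$-valued function $y$, put $\hd y=(dy^a+y^b\xi)a+dy^b\,b$. The $U$ components of $d^2\phi=d^2\psi=0$, together with \eq{S1}, give
\begin{align}
\nabla(y\omega)&=(\hd y-\omega_2Ty'')\w\omega+\eta_y\w\rho,\label{nabla}\\
d\eta_y&=\eta_{\hd y}+\an{\rho\w y'\omega}+i\an{\rho\w y''\omega}
\equiv\eta_{\hd y}+(i\eta_{Ty}-2\eta_{Ty''})\w\omega_2.\label{deta}
\end{align}

Let $\nu_1$ and $\nu_2$ be the unit vectors $n/q$ and $in/q$, regarded in $\R^8$. Write $A_{33}=-i\chi$, so that $\tr A^U=-i(\theta-\chi)$. There is a $U$-valued 1-form $\tau$ such that
\begin{equation}\label{dnu}
d\nu_2=\chi\nu_1+J\tau,\qquad d\nu_1=-q\omega_2v-\chi\nu_2+k,\qquad k=J(\rho+i\tau-ia\omega).
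\end{equation}
The formula for $k$ holds because, by \eq{spin7}, $k+iJ\tau=2\ov{[\nu_1,\beta]}=J(\rho-ia\omega)$. Likewise the $U$ component of $A\nu_1$ is $\frac12(k-iJ\tau)$. As $A$ is skew-Hermitian, for $y=a,b$ the third component of $Dy$ is
$$\tfrac i2\det(y,\rho+2i\tau-ia\omega)\equiv-\tfrac i2q\eta_y-\det(y,\tau).$$
Comparing this with \eq{Dy}, we see that $\tau=z\omega$ for a $U$-valued function $z$.

The map $J$ commutes with $\mathfrak{su}(2)$ and anticommutes with $i$, so
\begin{equation}\label{nablaJ}
\nabla(Jy)=J\big(\nabla y+i(\theta-\chi)y\big).
\end{equation}
The components of $d^2\nu_2=0$ along $U$, $\nu_1$ and $v$ are therefore
\begin{gather}
\nabla\tau=\chi\w\rho-i(\theta-2\chi)\w\tau-i\chi\w a\omega,\label{N1}\\
d\chi=\an{(\rho+i\tau-ia\omega)\w\tau},\label{N2}\\
\Im\big((\eta_z-\chi)\w\omega\big)=0.\label{N3}
\end{gather}

\begin{prop}\label{dich}
There is a constant $\epsilon\in\{0,1\}$ such that $\chi=(1-\epsilon)\theta$ and $z=(1-\epsilon)a$.
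\end{prop}

\begin{proof}
By \eq{nabla}, equation \eq{N1} reads
$$\big(\hd z-\omega_2Tz''+i(\theta-2\chi)z+i\chi a\big)\w\omega=(\chi-\eta_z)\w\rho.$$
By \eq{N3}, $\chi-\eta_z$ kills $\pd_0$. Evaluating the display on $(\pd_0,\pd_-)$ shows that it also kills $\pd_-$. So $\chi=\eta_z+w\omega$ for a function $w$, and
\begin{equation}\label{dz}
\hd z\equiv\omega_2Tz''-w\sigma-i(\theta-2\chi)z-i\chi a.
\end{equation}
It follows that $\eta_{\hd z}\equiv2w\,\zeta\w\theta-\eta_{Tz''}\w\omega_2$. Then \eq{deta} and \eq{normal} give
$$d\chi\equiv i\eta_{Tz}\w\omega_2+3\big(w\,\zeta\w\theta-\eta_{Tz''}\w\omega_2\big),$$
whereas \eq{N2} gives $d\chi\equiv i\eta_{Tz}\w\omega_2$. Since $\chi$ is real, we also have $\eta_{z''}+\Im(w\omega)=0$. Lemma \ref{pos} now shows that $z$ is real and $\chi=\eta_z$.

The imaginary part of \eq{dz} on $\pd_0$ is $(\theta_0-2\chi_0)z+\chi_0a=0$. If $z^b\neq0$ at some point, this forces $\theta_0=\chi_0=0$ there, and so $z^b\zeta_0=0$, which is impossible. Thus $z=ha$ and $\chi=h\theta$ for a real function $h$.

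Put $c=h(1-h)$. Equations \eq{dz} and \eq{N2} become
$$dh+2ic\,\theta=\ell\omega,\qquad dh\w\theta=-2c|a|^2\omega_{12},$$
for some complex function $\ell$. Wedging the real and imaginary parts of the first equation gives $|\ell|^2=-4c^2|a|^2$. Hence $c=0$, and we set $\epsilon=1-h$.
\end{proof}

We now have $k=J(\rho-i\epsilon a\omega)$ and $\tr A^U=-i\epsilon\theta$. If $\epsilon=1$, then $\nu_2$ is a constant normal vector, so $M$ is coassociative. We shall see in \S\ref{SLcase} that $M$ is SL if $\epsilon=0$.

\subsection{The Integrability Conditions}

By \eq{Dy} there is a complex linear map $G:U\to U$ such that
\begin{equation}\label{G}
\nabla y=-(3\eta+2p\,\omega_2)y+y^b\xi a+\eta_ye+(Gy)\omega\qquad(y=a,b).
\end{equation}
Write $G=G'+iG''$, where $G'$ and $G''$ preserve $R$. Differentiating $q=\det(b,a)$, and using $D^Uy=\nabla y+\frac i2\omega_2(H+ip)y$ for real $y$, we get
\begin{equation}\label{dq}
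dq/q=-5(\eta+p\,\omega_2)+i\epsilon\theta+(\tr G)\omega.
\end{equation}

The $U$ component of $d^2v=0$ is $\nabla\rho=-\theta\w a\omega+q\omega_2\w k$. By \eq{S1}, \eq{G} and \eq{nabla}, the terms in this equation are
\begin{align*}
\nabla\sigma&=-\eta\w\sigma+p\,\sigma\w\omega_2+H\sigma\w\omega_1-G\sigma\w\omega+2(He''-pe')\omega_{12},\\
\nabla(e\omega)&=(\hd e-\omega_2Te''+\eta e)\w\omega+\eta\w\sigma,\\
q\omega_2\w k&=-iH\sigma\w\omega_2+p\,\sigma\w\omega_2+(iTe-\epsilon Ta)\,\omega_2\w\omega.
\end{align*}
Since $\omega_{12}=-\omega_2\w\omega$, we deduce that
\begin{equation}\label{de}
\hd e\equiv(G-H)\sigma-\eta e-\theta a+\omega_2V,\qquad V=T(3e''-\epsilon a)+iTe-2pe.
\end{equation}

\begin{prop}\label{fifth}
We have $\tr G=0$ and $e''=\delta a$, where $\delta=\epsilon/5$.
\end{prop}

\begin{proof}
Let $y=5e''-\epsilon a$ and $w=-\tr G$. The imaginary part of \eq{dq} is $\eta_y+\Im(w\omega)=0$. By \eq{de}, $\eta_{\hd e}\equiv w\,\zeta\w\theta-\eta_V\w\omega_2$. So \eq{deta} gives
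$$d\eta\equiv w\,\zeta\w\theta-\eta_{Ty}\w\omega_2+2p\,\eta\w\omega_2.$$
On the other hand $d\omega+d\xi=3\eta\w\omega$, by \eq{S1} and Proposition \ref{Kzero}. Hence $d\eta\w\omega=\eta\w d\omega=2p\,\eta\w\omega_2\w\omega$, which says that $d\eta\equiv2p\,\eta\w\omega_2$. Now apply Lemma \ref{pos}.
\end{proof}

Thus $E$ is real and $F=F'+i\delta$ with $F'$ real. We have $e'=F'a+Eb$ and $\eta=\eta'+i\delta\theta$, where $\eta'=\eta_{e'}$. Moreover,
\begin{gather}
V'=-\delta Ha-3pe',\qquad V''=He'-3\delta pa,\nonumber\\
dq/q=-5(\eta'+p\,\omega_2),\qquad d\omega_2=3\eta'\w\omega_2+3\delta\,\theta\w\omega_1.\label{closed}
\end{gather}

\begin{prop}\label{Gpp}
We have $G''a=-\delta Ea$ and $G''b=\delta(e'+F'a)$. Furthermore,
\begin{equation}\label{dereal}
\hd e=(G'-H)\sigma-\eta'e'+(\delta^2-1)\theta a+\omega_2V'-\omega_1V''.
\end{equation}
\end{prop}

\begin{proof}
Define a trace-free map $N:R\to R$ by $Na=G''a+\delta Ea$ and $Nb=G''b-\delta(e'+F'a)$. Write the multiple of $\omega$ suppressed in \eq{de} as $(Z-V'')\omega$. The form $\hd e$ is real, so the imaginary part of \eq{de} is $N\sigma+\Im(Z\omega)=0$. Here real and imaginary parts refer to $U=R\oplus iR$.

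In particular $N\sigma_0=0$. Since $N$ is trace-free, $Ny=c\,\eta_y(\pd_0)\sigma_0$ for a real function $c$, and then $Z=-c\bar\mu\sigma_0$. The real part of \eq{de} is \eq{dereal} with the extra term $\Re(Z\omega)$. So it remains to prove that $c=0$.

The extra term contributes $c|\mu|^2\omega_{12}$ to $\eta_{\hd e}$. Since $\hd e'=\hd e$, equation \eq{deta} gives
\begin{align*}
d\eta'&=\eta_{V''}\w\omega_1-\eta_{V'}\w\omega_2+c|\mu|^2\omega_{12}+\an{\rho\w e'\omega}\\
&=\big(2p\eta'-\delta\an{\sigma,a}\big)\w\omega_2-3\delta p\,\theta\w\omega_1+\big(c|\mu|^2+2\delta\an{a,e'}\big)\omega_{12}.
\end{align*}
Next we differentiate $p=\Im(a\cdot\bar b)$ using \eq{G}. Modulo $\omega_2$ we have $\nabla=D^U$, and we get
\begin{align*}
dp&=-5p\eta'+\delta\an{\sigma,a}+\big(\an{G''a,b}-\an{a,G''b}\big)\omega_1\\
&=-5p\eta'+\delta\an{\sigma,a}+\big(c|\sigma_0|^2-2\delta\an{a,e'}\big)\omega_1.
\end{align*}
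Combining these with the second equation in \eq{closed} gives
$$d(\eta'+p\,\omega_2)=c\big(|\mu|^2+|\sigma_0|^2\big)\omega_{12}.$$
The left-hand side vanishes by the first equation in \eq{closed}, so $c=0$.
\end{proof}

\subsection{The Coassociative Case}

\begin{prop}\label{nocoass}
The case $\epsilon=1$ does not occur.
\end{prop}

\begin{proof}
Suppose that $\epsilon=1$, so that $\delta=\frac15$. Let $y=G'a-Ee'$. This vector is real, and $Ga=y+Ee-2i\delta Ea$. Since $\tr G'=0$, we have $(G'\sigma)^b=-\eta_{G'a}=-\eta_y-E\eta'$. Also $\an{\rho,a}=\an{\sigma,a}+\an{e',a}\omega_1+(pE-\delta|a|^2)\omega_2$. So the $b$ component of \eq{dereal} is
$$dE=-2E(\eta'+p\,\omega_2)-\eta_y-\an{\rho,a}-2\delta|a|^2\omega_2.$$
Regard $a$ as a map to $\R^8$. By \eq{frame} and \eq{dnu},
$$da=\nabla a-|a|^2\omega_1\phi-\an{\rho,a}v+qE\omega_2\nu_1.$$
Using \eq{G} and $\theta e-E\sigma=\eta a$, we obtain
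\begin{align*}
d(a-Ev)={}&-2(\eta'+p\,\omega_2)(a-Ev)+(E\theta-|a|^2\omega_1)\phi\\
&+2\delta\big(|a|^2\omega_2v-i(\theta+E\omega)a\big)+\eta_yv+y\omega.
\end{align*}

Write $x_1\star x_2=\phi\times x_1\times x_2$. On the 3-plane $\mathcal V$ spanned by $v,a,ia$ this is the usual vector product, with $v\star a=ia$. Note that $d\phi$ takes values in $\mathcal V$. Put $u=q^{-2/5}(a-Ev)$, which is a nonzero vector in $\mathcal V$, and put $\hat y=q^{-2/5}y$. By \eq{closed}, the last display becomes
\begin{equation}\label{du}
du=-\an{u,d\phi}\phi+2\delta\,u\star d\phi+Y,\qquad Y=\eta_{\hat y}v+\hat y\omega.
\end{equation}
We differentiate this modulo $\phi$. The triple cross product of vectors in $\mathcal V$ is parallel to $\phi$, and $(u\star d\phi)\star d\phi=-\an{u,d\phi}\w d\phi$. Therefore
\begin{equation}\label{ddu}
(1-4\delta^2)\an{u,d\phi}\w d\phi+2\delta\,Y\star d\phi+dY=0\quad\text{modulo }\phi.
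\end{equation}

Let $\pd_1$ be a real vector with $\omega(\pd_1)=1$. Evaluate \eq{ddu} on $(\pd_0,\pd_1)$ and take the component in $iR$. The first term contributes nothing. Nor does $dY$, whose $U$ component is $\hd\hat y\w\omega$ by \eq{nabla}. We are left with $\eta_{\hat y}(\pd_0)a+\theta_0\hat y=0$. Since $\zeta_0\ne0$, this means that $\hat y=ha$ for a real function $h$ with $\theta_0h=0$. Then $Y=h\,d\phi$, and \eq{ddu} reads
$$\big(\tfrac{21}{25}\an{u,d\phi}+dh\big)\w d\phi+2\delta h\,d\phi\star d\phi=0.$$

At a point where $\theta_0=0$, the map $d\phi$ has rank 2, and $d\phi\star d\phi$ is nonzero and orthogonal to its image. So $h$ vanishes at these points too, and hence everywhere. As $d\phi$ has rank at least 2, it follows that $\an{u,d\phi}=0$. The image of $d\phi$ is then the orthogonal complement of $u$ in $\mathcal V$. By \eq{du},
$$0=d\an{u,d\phi}=\an{du\w d\phi}=2\delta\an{u,d\phi\star d\phi}\neq0,$$
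which is a contradiction.
\end{proof}

\subsection{The Special Lagrangian Case}
\label{SLcase}

\begin{prop}\label{SLprop}
If $\epsilon=0$, then an element of\/ $\Spin(7)\ltimes\R^8$ moves $M$ into a Joyce 4-fold.
\end{prop}

\begin{proof}
Define an orthogonal complex structure $I$ on $\R^8$, depending on the point of $X$, by $I\phi=\nu_2$, $Iv=\nu_1$ and $I|_U=J$. By \eq{dnu}, $d\nu_2=I\,d\phi$ and $d\nu_1=I\,dv$. So $dI$ kills $\phi,v,\nu_1,\nu_2$. Being skew, it preserves $U$, where it vanishes by \eq{nablaJ}. Thus $I$ is constant.

In the frame $g$, the map $I$ is \eq{seven} with $\beta=(0,0,i)$. After acting by $\Spin(7)$ we may therefore suppose that $I$ is the standard complex structure of $\C^4$. The tangent planes $L\oplus\C(b+ra)$ and the planes $L\oplus R$ are all Lagrangian for $I$. The latter are not Cayley, since $R$ is not a complex line in $L^\perp$.

As $\delta=0$, Propositions \ref{fifth} and \ref{Gpp} show that $e$ is real and that $G$ preserves $R$. By \eq{closed}, the equation $\omega_2=0$ defines a foliation of $X$, locally by the level sets of a function $t$. Along the leaves, $d\psi,d\phi,dv,\nabla a,\nabla b$ take values in $L\oplus R$. The components of $da$ and $db$ along $\nu_1$ and $\nu_2$ vanish there as well, by \eq{dnu} and because $JR\perp R$. So the affine plane $\Pi_t=\psi+(L\oplus R)$ depends only on $t$. The lines over a leaf sweep out a hypersurface $P_t$ in $\Pi_t$.

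Choose affine parametrizations $\Gamma(t,\cdot):\R^4\to\Pi_t$. Then $\Gamma^*\omega_K=dt\w\lambda_t$, where $\lambda_t$ is a 1-form on $\R^4$ with affine coefficients. Since $\omega_K$ is closed, $\lambda_t=dQ_t$ for a polynomial $Q_t$ of degree at most 2. Since $M$ is Lagrangian, $Q_t$ is locally constant on $P_t$. If $Q_t$ were constant on $\R^4$, then $\pd_t\Gamma$ would be tangent to $\Pi_t$. The plane $\Pi_t$ would then be tangent to $M$, and so Cayley, which is false. Hence $P_t$ lies in a quadric.

At $r=0$ the tangent space of $P_t$ is $L\oplus\R b$, and we may use $a$ as a transversal in $\Pi_t$. Let $h$ be the resulting second fundamental form. Then $h(\phi,\phi)=h(\phi,v)=0$, because $\phi$ and $v$ are constant along the line. By \eq{frame}, $h(\phi,b)\ne0$. Also $h(v,v)\neq0$, because $\gamma_0=\theta_0b-\zeta_0a$ and $\zeta_0\ne0$. So $h$ is nondegenerate and indefinite, and Proposition \ref{recognize} applies.
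\end{proof}

\subsection{Main Results}

\begin{thm}\label{main}
Let $M$ be a connected Cayley 4-fold in $\R^8$. Suppose that the union of the straight line segments contained in $M$ has Hausdorff dimension greater than 3. Then at least one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $M$ is a cylinder.
\item[{\rm(ii)}] $M$ is a cone.
\item[{\rm(iii)}] Away from a closed set of Hausdorff dimension at most 2, $M$ is locally parametrized by $\psi+r_1\phi_1+r_2\phi_2$, where $\phi_1,\phi_2,\psi$ satisfy \eq{CR}.
\item[{\rm(iv)}] An element of\/ $\Spin(7)\ltimes\R^8$ moves $M$ into a Joyce 4-fold.
\end{itemize}
Conversely, in each of these cases $M$ contains a segment through every point.
\end{thm}

\begin{proof}
By Lemma \ref{strata}, an open subset of $M$ has a real analytic ruling. If this is in case (a) of Lemma \ref{pencil} everywhere, then Propositions \ref{nullity} and \ref{spread} give (i), (ii) or (iii). Otherwise we restrict to a connected open set on which case (b) holds. If $\kappa$ vanishes identically there, then Propositions \ref{kappa} and \ref{spread} give (iii). If not, we restrict further so that $\kappa\ne0$, and Propositions \ref{dich}, \ref{nocoass} and \ref{SLprop} give (iv).

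Conversely, in each case $B_1$ is dense in $M$, and it is closed by Lemma \ref{strata}.
\end{proof}

By Proposition \ref{tworuled}, if $M$ is not planar then \eq{CR} holds for every 2-ruling of $M$, not only for those in (iii). We now specialize to the other two geometries.

\begin{thm}\label{special}
Let $M$ be as in Theorem \ref{main}.

{\rm(a)} If $M$ is SL in $\C^4$, then {\rm(i)}, {\rm(ii)} or {\rm(iii)} holds, or an element of\/ $\SU(4)\ltimes\C^4$ moves $M$ into a Joyce 4-fold.

{\rm(b)} If $M$ is coassociative in $\R^7$, then {\rm(i)}, {\rm(ii)} or {\rm(iii)} holds.
\end{thm}

\begin{proof}
Suppose that (iv) holds. Then $M$ contains a piece $P$ of a nondegenerate indefinite quadric in an affine 4-plane $\Pi$ that is not Cayley. The conormals of $P$ span the dual of $\Pi$. A constant form that vanishes on $P$ is divisible by each of them, so it is zero on $\Pi$ if its degree is less than 4.

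In case (a) we apply this to $\omega_K$. Then $\Pi$ is Lagrangian, and Proposition \ref{recognize} gives the result. In case (b) we have $\Pi\subseteq\R^7$, and we apply it to $\varphi$. Then $\Pi$ is coassociative and hence Cayley, a contradiction.
\end{proof}

\section{Examples}
\label{exs}

\subsection{Ruled 4-folds that are not 2-Ruled}

Case (iv) cannot be dropped from Theorem \ref{main}, even locally.

\begin{prop}
No open subset of a Joyce 4-fold is a cylinder, a cone or 2-ruled.
\end{prop}

\begin{proof}
Let $P$ be the quadric through a given point and let $\Pi$ be the Lagrangian plane containing it. Let $h$ be the second fundamental form of $P$ in $\Pi$, and let $u$ be a unit normal to $P$ in $M$. The normal to $P$ in $\Pi$ is orthogonal to $iTP$, and it is not tangent to $M$ because $\Pi$ is not Cayley. So $\II=c\,h\,iu$ on $TP$, with $c\ne0$.

The cubic form $\an{\II(\cdot,\cdot),i\,\cdot}$ of an SL 4-fold is symmetric and trace-free. It follows that, for $y\in TP$ and $\lambda\in\R$,
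$$\II(y+\lambda u,y+\lambda u)=ci\big((h(y,y)-\lambda^2\tr h)u+2\lambda\,h(y)\big),$$
where $h(y)\in TP$ is dual to $h(y,\cdot)$. As $h$ is nondegenerate, $\II$ has zero kernel and vanishes on no 2-plane. But cylinders and cones have $\ker\II\neq0$, and $\II$ vanishes on the planes of a 2-ruling.
\end{proof}

\subsection{The Dimension Bound}

\begin{prop}
There is a Cayley 4-fold in which the union of the line segments has Hausdorff dimension exactly 3. In particular, it satisfies none of {\rm(i)--(iv)}.
\end{prop}

\begin{proof}
Consider the harmonic polynomial
$$f=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4$$
on $\R^4$, which defines Cayley's four-nodal cubic surface. The critical points of $f$ form the four coordinate axes, and away from $0$ the Hessian has rank 3 along them.

The 3-fold $\{x+i\nabla f(x):x_4=0\}$ is ruled, since $\nabla f$ is affine in $x_1$. Let $M$ be a Cayley 4-fold containing it near $0$, as given by Theorem \ref{HL}(c). Then $T_0M=\R^4$. At $0$, the symmetric forms $\II$ and $i\nabla^3f$ agree on the hyperplane $x_4=0$. Both satisfy \eq{lin} in each variable, the second because $i$ times a trace-free symmetric matrix is tangent to the space of SL planes. Applying Lemma \ref{linlem} twice shows that they are equal.

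So at $0$ there is no unit vector $y$ for which $\II(y,y)=0$ and $\II(y,\cdot)$ has rank at most 2. By compactness, the same is true at every point once we shrink $M$. However, the direction $\phi$ of a ruling satisfies $\II(\phi,\phi)=\II(\phi,v)=0$, by Lemma \ref{pencil}. Hence no open subset of $M$ has a ruling, and Lemma \ref{strata} shows that $B_1$ has dimension at most 3. It contains the ruled 3-fold near $0$, so its dimension is exactly 3.
\end{proof}

\end{document}
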